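\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\boxtimes$}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Blinking eigenvalues by averaging]{Blinking eigenvalues of the Robin
Laplacian in a blunted cusp: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov, Popoff and Taskinen studied the Robin Laplacian with a large
coefficient in a domain whose quadratic cusp is cut off at distance $\eps$ from
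the tip. They proved that every real number lies within $O(\eps)$ of the
spectrum along a sequence $\eps\to+0$, which is determined by a scattering phase
and is asymptotically periodic in $\ln\eps$. We give a short, self-contained
proof, including the existence of the phase. It consists of averaging the
equation over the cross-sections, an energy estimate and the Green formula. The
error improves to $O(\eps^2)$, and the same inequality covers the threshold
value of the coefficient and the eigenvalues generated by trapped modes.
\end{abstract}
\maketitle

\section{Introduction.}
\subsection{Formulation of the problems.}

Let $\omega\subset\bbR^{n-1}$, $n\ge2$, be a bounded Lipschitz domain, and put
\[
\Pi^s=\{x=(y,z)\in\bbR^{n-1}\times\bbR:\ 0<z<s,\ z^{-2}y\in\omega\}.
\]
The cross-section of this cusp at height $z$ is denoted by $\omega^z$. Let
$\Omega\subset\bbR^n$ be a bounded domain which is Lipschitz away from the
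origin $\cO$ and meets some neighborhood of $\cO$ in $\Pi^{2d}$, where
$0<d\le1$. For small $\eps>0$ the domain
$\Omega^\eps=\Omega\smallsetminus\overline{\Pi^\eps}$ is Lipschitz, so the problem
\begin{equation}\label{Pe}
-\Delta u=\lambda u\ \text{ in }\Omega^\eps,\qquad
\partial_\nu u=au\ \text{ on }\partial\Omega^\eps,
\end{equation}
where $\nu$ is the outward normal, has a discrete spectrum
$\sigma^\eps\subset\bbR$. We compare it with the limit problem in
$\Omega^0=\Omega$,
\begin{equation}\label{P0}
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad
\partial_\nu u=au\ \text{ on }\partial\Omega\smallsetminus\cO .
\end{equation}
Throughout the paper $\lambda\in\bbR$ and
\[
\kappa=n-\frac32,\qquad a\ge a_\dagger=\kappa^2\frac{|\omega|}{|\partial\omega|},
\qquad A=a\frac{|\partial\omega|}{|\omega|},\qquad \mu_0=\sqrt{A-\kappa^2}.
\]
The behavior of solutions near $\cO$ is governed by the Euler equation
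\begin{equation}\label{Euler}
-(z^{2\kappa+1}w')'=Az^{2\kappa-1}w,\qquad z>0,
\end{equation}
whose solutions are spanned by the complex conjugate waves
\begin{equation}\label{waves}
w^\pm(z)=z^{-\kappa\pm i\mu_0}\ \text{ if }a>a_\dagger,\qquad
w^\pm(z)=z^{-\kappa}(\ln z\mp i)\ \text{ if }a=a_\dagger .
\end{equation}

\subsection{Earlier work.}

Nazarov and Taskinen \cite{NT13} found the asymptotics of solutions of
\eqref{P0} at the tip and showed that for $a\ge a_\dagger$ the residual spectrum
fills the complex plane. Building on this, Nazarov, Popoff and Taskinen
\cite{NPT} attached to each $\lambda$ a ``diffraction'' solution of \eqref{P0}
with leading term proportional to $w^-+e^{i\Theta(\lambda)}w^+$. Their main
result, \cite[Thm.\,4.3]{NPT}, says that for $a>a_\dagger$ one has
$\dist(\lambda,\sigma^\eps)\le c\eps$ for those small $\eps$ at which this term
satisfies the Robin condition on the end $\omega^\eps$. They call $\lambda$ a
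``blinking'' eigenvalue. Theorems 4.4 and 4.5 of \cite{NPT} treat the case
$a=a_\dagger$ and the trapped modes. Related effects are known for the Steklov
problem \cite{NT18}, in elasticity \cite{N19}, and for a rounded corner with a
sign-changing coefficient \cite{CCN}.

The proof in \cite{NPT} is the only one known to us. It takes from \cite{NT13}
the Fredholm theory in weighted Sobolev spaces and a theorem on asymptotics
with a transversal corrector. The diffraction solution comes from an index
computation. It is an eigenfunction of a self-adjoint extension and serves as an
approximate eigenfunction in $\Omega^\eps$. Estimating its normal derivative on
$\omega^\eps$ requires further terms of the expansion and bounds for second
derivatives.

\subsection{Outline of the paper.}

We prove these three theorems without using any result of \cite{NT13} or
\cite{NPT}. In Section \ref{s2} we observe that the mean value and the flux of a
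solution over a cross-section satisfy a $2\times2$ Euler system with an
integrable error. This holds in the sharp and in the blunted cusp alike, with
constants independent of $\eps$. The diffraction solution is then obtained by
compactness (Section \ref{s3}). In Section \ref{s4} we insert this solution and
its image under the resolvent of \eqref{Pe} into the Green formula. Their
leading terms satisfy the same condition at $z=\eps$, so the Wronskian of these
terms vanishes. This gives the main result, Theorem \ref{main}, with
$\eps^2$ in place of $\eps$. A sign misprint in the formula for the phase in
\cite{NPT} is pointed out in Remark \ref{sign}. Section \ref{s5} contains two
complements which the proof does not need.

Besides the Fredholm alternative and the spectral theorem, we use only three
facts about a bounded Lipschitz domain $G$, see \cite[Ch.\,4]{EG}: the embedding
$H^1(G)\subset L^2(G)$ is compact, the trace map $W^{1,1}(G)\to L^1(\partial G)$
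is bounded, and functions of mean zero satisfy the Poincar\'e inequality in
$L^1(G)$ and $L^2(G)$.

The individual devices are classical. Splitting off the lowest transversal mode
is standard in thin domains and peaks, cf.\ \cite{MNP,KP,PSV}. The energy
estimate is of Caccioppoli type and uses the IMS identity
\cite[Sect.\,3.1]{CFKS}. The system is integrated in the manner of Levinson
\cite{Lev}. The equation \eqref{Euler} and the phase condition are taken from
\cite{NT13,NPT}.

\section{Asymptotics in the sharp and the blunted cusp.}\label{s2}
\subsection{Weak formulation.}

In this section $\eps\ge0$ is small, and terms which refer to the end $z=\eps$
are omitted if $\eps=0$. Functions are real-valued, except where the waves
\eqref{waves} appear. Constants $c$ do not depend on $\eps$, on the heights
$s,z$, or on the functions involved. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for
the norm and scalar product of $L^2(\Omega^\eps)$, and
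\[
\|u\|_s=\|u;L^2(\Pi^s\cap\Omega^\eps)\|,\qquad
q(u,v)=(\nabla u,\nabla v)-a(u,v)_{\partial\Omega^\eps}.
\]
A \emph{test function} is an element of $H^1(\Omega^\eps)$ which, if $\eps=0$,
vanishes near $\cO$. Let $\cD^\eps$ be the space of all
$u\in L^2(\Omega^\eps)\cap H^1_{\rm loc}(\overline{\Omega^\eps}\smallsetminus\cO)$
such that
\begin{equation}\label{weak}
q(u,v)=(f,v)+(g,v)_{\omega^\eps}\qquad\text{for all test functions }v,
\end{equation}
with some $f\in L^2(\Omega^\eps)$ and some \emph{constant} $g$. Then
$f=-\Delta u$. A non-zero $g$ will occur only in the proof of Theorem
\ref{exist}. By a solution of \eqref{P0} we mean a function $u\in\cD^0$ with
$f=\lambda u$.

\subsection{Averaging over the cross-sections.}

Let $\av v(z)$ be the mean of $v$ over $\omega^z$, and let $v^\perp=v-\av v$.
Note that $|\omega^z|=|\omega|z^{2\kappa+1}$. Rescaling the Poincar\'e and trace
inequalities of $\omega$ gives
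\begin{equation}\label{Poin}
\|v^\perp;L^2(\omega^z)\|\le cz^2\|\nabla_yv;L^2(\omega^z)\|,\qquad
\int_{\partial\omega^z}|v^\perp|\,ds_y\le c\int_{\omega^z}|\nabla_yv|\,dy .
\end{equation}
The area element of the lateral surface of the cusp is $J\,ds_y\,dz$. Here
$J=(1+4z^2(\eta\cdot\nu')^2)^{1/2}=1+O(z^2)$, where $\eta=z^{-2}y$ and $\nu'$ is
the unit normal of $\partial\omega$. Put
$Sv=a|\omega^z|^{-1}\int_{\partial\omega^z}Jv\,ds_y$. If $v$ is of class
$W^{1,1}$ away from the tip, then for almost all $z$
\begin{equation}\label{avg}
|\av v'-\av{\partial_zv}|\le cz\av{|\nabla_yv|},\qquad
|Sv-Az^{-2}\av v|\le c|\av v|+c\av{|\nabla_yv|}.
\end{equation}
The first inequality follows by differentiating
$\av v=|\omega|^{-1}\int_\omega v(z^2\eta,z)\,d\eta$, and the second by writing
$v=\av v+v^\perp$ and using \eqref{Poin}. Finally, if $p=p(z)$ and one of
$p$, $v$ is a test function vanishing outside $\Pi^d$, then
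\begin{equation}\label{qp}
q(p,v)=\int_\eps^d|\omega^z|\big(p'\av{\partial_zv}-p\,Sv\big)\,dz
-a(p,v)_{\omega^\eps}.
\end{equation}

We introduce the vector function and the matrix
\[
Y_u(z)=z^\kappa\begin{pmatrix}\av u\\ z\av{\partial_zu}\end{pmatrix},\qquad
M=\begin{pmatrix}\kappa&1\\-A&-\kappa\end{pmatrix}.
\]
A function $w(z)$ solves \eqref{Euler} if and only if $zY_w'=MY_w$, that is,
$Y_w=z^Mb$ with a constant vector $b$. Since $M$ has trace zero and
$M^2=-\mu_0^2I$, we have for all $t>0$
\begin{equation}\label{ell}
\det t^M=1,\qquad |t^M|\le c\,\ell(t),\qquad\text{where }\
\ell(t)=\begin{cases}1,&a>a_\dagger,\\ 1+|\ln t|,&a=a_\dagger.\end{cases}
\end{equation}

\begin{lemma}\label{Lode}
If $u\in\cD^\eps$, then $Y_u$ is locally absolutely continuous on
$[\eps,d]\smallsetminus\{0\}$, and
\begin{align}
|zY_u'-MY_u|&\le cz^{3/2}\|h;L^2(\omega^z)\|,\qquad
h=|u|+|\nabla_yu|+|f|,\label{ode}\\
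(a\eps,1)\cdot Y_u(\eps)&=-\eps^{\kappa+1}g\qquad\text{if }\eps>0.\label{end}
\end{align}
\end{lemma}

\begin{proof}
Insert test functions $p(z)$ into \eqref{weak}. By \eqref{qp}, the flux
$F=|\omega^z|\av{\partial_zu}$ satisfies $F'=-|\omega^z|(Su+\av f)$, and
$\av{\partial_zu}+a\av u=-g$ at $z=\eps$. The last relation is \eqref{end}. The
second component of $Y_u$ equals $|\omega|^{-1}z^{-\kappa}F$, so that
\[
zY_u'-MY_u=\begin{pmatrix}z^{\kappa+1}\big(\av u'-\av{\partial_zu}\big)\\[2pt]
-z^{\kappa+2}\big(Su-Az^{-2}\av u+\av f\big)\end{pmatrix}.
\]
By \eqref{avg} this vector has length at most $cz^{\kappa+2}\av h$, and
$\av h\le cz^{-\kappa-1/2}\|h;L^2(\omega^z)\|$.
\end{proof}

\subsection{The energy estimate.}

To use \eqref{ode} we have to bound $\nabla_yu=\nabla_yu^\perp$. For
$u\in\cD^\eps$ put
\[
N_s(u)=\|u\|_s+\|\Delta u\|_s+\eps|Y_u(\eps)|.
\]
Let $\chi_s$ be equal to $1$ in $\Pi^s$, to $2-z/s$ in
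$\Pi^{2s}\smallsetminus\Pi^s$, and to $0$ in the rest of $\Omega$. Then
$|z\chi_s'|\le2$.

\begin{lemma}\label{Len}
For $u\in\cD^\eps$ and $\eps<s\le d/4$,
\begin{equation}\label{energy}
\|z\nabla u\|_{2s}+\|\nabla u^\perp\|_s\le cN_{4s}(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a test function vanishing outside $\Pi^d$. We apply \eqref{avg} to
$v^2$ and use $|\omega^\eps|\le|\omega^z|$ to bound the two boundary terms of
$q(v,v)$:
\begin{gather*}
\int_\eps^d|\omega^z|\,S(v^2)\,dz\le c\|z^{-1}v\|^2+c\|v\|\,\|\nabla v\|,\\
(v,v)_{\omega^\eps}\le\int_\eps^d|\omega^z|\,|\av{v^2}'|\,dz
\le c\|v\|\,\|\nabla v\|.
\end{gather*}
Hence $\|\nabla v\|^2\le2q(v,v)+c\|z^{-1}v\|^2$. Now let $\psi(z)\ge0$ be a
Lipschitz test function vanishing outside $\Pi^d$, and let $v$ be of class $H^1$
on its support. The last inequality for $\psi v$ and the identity
\begin{equation}\label{IMS}
q(\psi v,\psi v)=q(v,\psi^2v)+\|v\nabla\psi\|^2
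\end{equation}
give
\begin{equation}\label{Cacc}
\|\psi\nabla v\|^2\le4q(v,\psi^2v)+c\|(|\psi'|+z^{-1}\psi)v\|^2 .
\end{equation}
We use \eqref{Cacc} twice, writing $N=N_{4s}(u)$. If $\eps=0$, each cut-off
$\chi$ below is replaced by $\chi-\chi_\delta$, which obeys the same bounds, and
then $\delta\to+0$.

First take $v=u$ and $\psi=z\chi_{2s}$. By \eqref{end} we have
$|(g,\psi^2u)_{\omega^\eps}|\le c\eps^2|Y_u(\eps)|^2$, so \eqref{weak} gives
$q(u,\psi^2u)\le cN^2$. Therefore $\|z\nabla u\|_{2s}\le cN$. By \eqref{Poin} and
\eqref{avg}, this implies
\begin{equation}\label{aux}
\|z^{-1}u^\perp\|_{2s}+\|\av u\|_{2s}+\|z\av u'\|_{2s}\le cN .
\end{equation}

Next take $v=u^\perp$ and $\psi=\chi_s$. The function $\psi^2u^\perp$ has mean
zero on every cross-section, so the terms on $\omega^\eps$ in \eqref{weak} and
\eqref{qp} vanish. These formulas, with \eqref{avg} and \eqref{aux}, yield
\begin{align*}
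q(u^\perp,\psi^2u^\perp)&=(f,\psi^2u^\perp)-q(\av u,\psi^2u^\perp)\\
&\le N^2+c\int\big(z|\av u'|+|\av u|\big)\psi^2|\nabla_yu^\perp|\,dx
\le N^2+cN\|\psi\nabla u^\perp\| .
\end{align*}
The last term of \eqref{Cacc} is at most $cN^2$, again by \eqref{aux}. Thus
$\|\psi\nabla u^\perp\|\le cN$.
\end{proof}

\subsection{Theorem on asymptotics.}

We can now integrate \eqref{ode}.

\begin{theorem}\label{Tas}
There is $\eps_0>0$ such that for all $\eps\in[0,\eps_0]$ and $u\in\cD^\eps$ the
limit $b_u=\lim_{z\to\eps+0}z^{-M}Y_u(z)\in\bbR^2$ exists, and for $\eps<s\le d/4$
\begin{gather}
|Y_u(s)-s^Mb_u|\le csN_{4s}(u),\label{as1}\\
\|u\|_s\le cs\,\ell(s)|b_u|+cs^2N_{4s}(u),\label{as2}\\
|b_u|\le cN_d(u),\qquad N_d(u)\le c\big(\|u\|+\|\Delta u\|\big).\label{as3}
\end{gather}
\end{theorem}

\begin{proof}
We have $(z^{-M}Y_u)'=z^{-1}z^{-M}(zY_u'-MY_u)$. By \eqref{ell}, \eqref{ode}, the
Cauchy--Schwarz inequality and \eqref{energy},
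\[
\int_\eps^s\big|s^M(z^{-M}Y_u)'\big|\,dz
\le c\int_\eps^s\ell(s/z)\,z^{1/2}\|h;L^2(\omega^z)\|\,dz
\le cs\|h\|_s\le csN_{4s}(u).
\]
Hence $b_u$ exists and \eqref{as1} holds. By \eqref{Poin},
\[
\|u\|_s^2=\|\av u\|_s^2+\|u^\perp\|_s^2
\le|\omega|\int_\eps^sz|Y_u|^2\,dz+cs^4\|\nabla u^\perp\|_s^2,
\]
so \eqref{as2} follows from \eqref{as1} and \eqref{energy}.

Let $\eps_0<d/8$. By \eqref{energy}, $\int_{d/8}^{d/4}|Y_u|^2dz\le cN_d(u)^2$.
Thus $|Y_u(s)|\le cN_d(u)$ at some point $s\in(d/8,d/4)$, and \eqref{as1} gives
$|b_u|\le cN_d(u)$. Finally, for $\eps>0$ we have $Y_u(\eps)=\eps^Mb_u$. Hence
$\eps|Y_u(\eps)|\le c\eps\ell(\eps)N_d(u)\le\frac12N_d(u)$ if $\eps_0$ is small,
which completes the proof of \eqref{as3}.
\end{proof}

From now on $\eps\le\eps_0$. We call the solution $w_u$ of \eqref{Euler} with
$Y_{w_u}=z^Mb_u$ the \emph{profile} of $u$.

\begin{remark}\label{Rprof}
For $u\in\cD^0$, the profile is the only solution $w$ of \eqref{Euler} such that
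$z^{-1}(u-w)\in L^2(\Pi^d)$. Indeed, $w_u$ has this property by \eqref{aux} and
\eqref{as1}. On the other hand,
$\|z^{-1}w\|_d^2=|\omega|\int_0^d|z^\kappa w|^2z^{-1}dz=\infty$ for every non-zero
combination $w$ of the waves \eqref{waves}.
\end{remark}

\subsection{The Green formula.}

In the next lemma $N_s(u)$ is computed in $\Omega$, and $N_s(v)$ in
$\Omega^\eps$.

\begin{lemma}\label{LG}
Let $u\in\cD^0$, $v\in\cD^\eps$, $0<s\le d/8$ and $s\ge\eps$. Then
\begin{multline}\label{Green}
\Big|\int_{\Omega^\eps}(1-\chi_s)(v\Delta u-u\Delta v)\,dx
-|\omega|\det(b_u,b_v)\Big|\\
\le cs\,\ell(s)\big(N_{8s}(u)N_d(v)+|b_u|N_{8s}(v)\big).
\end{multline}
\end{lemma}

\begin{proof}
Test the identity \eqref{weak} for $v$ with $(1-\chi_s)u$, test the one for $u$
with $(1-\chi_s)v$, and subtract. This shows that the integral in \eqref{Green}
is the mean over $z\in(s,2s)$ of
\[
\int_{\omega^z}(u\,\partial_zv-v\,\partial_zu)\,dy=|\omega|\det(Y_u,Y_v)
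+\int_{\omega^z}(u^\perp\partial_zv^\perp-v^\perp\partial_zu^\perp)\,dy .
\]
By \eqref{Poin} and \eqref{energy}, the mean of the last term is bounded by
\[
cs\|\nabla u^\perp\|_{2s}\|\nabla v^\perp\|_{2s}\le csN_{8s}(u)N_d(v).
\]
Since $\det z^M=1$,
\[
\det(Y_u,Y_v)-\det(b_u,b_v)=\det(Y_u-z^Mb_u,Y_v)+\det(z^Mb_u,Y_v-z^Mb_v).
\]
It remains to apply \eqref{as1} and the bound $|Y_v(z)|\le c\,\ell(s)N_d(v)$,
which follows from \eqref{as1} and \eqref{as3}.
\end{proof}

Taking $\eps=0$ and letting $s\to+0$, we obtain
\begin{equation}\label{Green0}
(\Delta u,v)-(u,\Delta v)=|\omega|\det(b_u,b_v),\qquad u,v\in\cD^0 .
\end{equation}

\section{Solutions of the limit problem.}\label{s3}
\subsection{Passage to the limit.}

We regard $L^2(\Omega^\eps)$ as a subspace of $L^2(\Omega)$, extending functions
by zero.

\begin{lemma}\label{Lcomp}
Let $0\le\eps_j\to0$ and $u_j\in\cD^{\eps_j}$, and suppose that the $u_j$ and
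their right-hand sides $f_j$ are bounded in $L^2(\Omega)$. Then there is
$u\in\cD^0$ such that, along a subsequence, $u_j\to u$ in $L^2(\Omega)$,
$f_j\to-\Delta u$ weakly in $L^2(\Omega)$, and $b_{u_j}\to b_u$.
\end{lemma}

\begin{proof}
Fix a small $s>0$, let $\eps_j<s$, and put $\psi=1-\chi_s$. By \eqref{IMS} and
\eqref{weak}, the numbers $q(\psi u_j,\psi u_j)$ are bounded. They are values of
the Robin form of the fixed Lipschitz domain $\Omega^s$, so the $u_j$ are bounded
in $H^1(\Omega^{2s})$. Moreover, $\|u_j\|_{2s}\le cs\,\ell(s)$ by \eqref{as2} and
\eqref{as3}, uniformly in $j$. By the compact embedding and a diagonal argument,
a subsequence converges to some $u$, strongly in $L^2(\Omega)$ and weakly in every
$H^1(\Omega^{s})$, while $f_j$ converges weakly. We pass to the limit in
\eqref{weak} for each $v$ vanishing near $\cO$ and get the first two claims.

Finally, $Y_{u_j}\to Y_u$ weakly in $L^2(s,2s)$. By \eqref{as1}, we have
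$|z^{-M}Y_{u_j}-b_{u_j}|\le cs\,\ell(s)$ on this interval, and likewise for $u$.
Hence $\limsup|b_{u_j}-b_u|\le cs\,\ell(s)$ for every small $s$.
\end{proof}

\subsection{The diffraction solution.}

A solution $u$ of \eqref{P0} with $b_u=0$ is called a \emph{trapped mode}.

\begin{theorem}\label{exist}
For every $\lambda\in\bbR$, the problem \eqref{P0} has a solution $Z_\lambda$
with $\|Z_\lambda\|=1$ which is orthogonal to all trapped modes. Its profile is
not zero, and every solution is the sum of a multiple of $Z_\lambda$ and a
trapped mode. In particular, $Z_\lambda$ is unique up to sign.
\end{theorem}

\begin{proof}
Let $P$ be the orthogonal projection of $L^2(\Omega)$ onto the closure of the
space of trapped modes. For $\eps>0$ consider the problem
\[
q(u,v)-\lambda(u,v)+(Pu,v)=(g,v)_{\omega^\eps}\qquad\forall\,v\in H^1(\Omega^\eps).
\]
By the Fredholm alternative, it has a non-zero solution
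$u^\eps\in H^1(\Omega^\eps)$ either for $g=0$ or for $g=1$. Lemma \ref{Lcomp},
applied to $u^\eps/\|u^\eps\|\in\cD^\eps$ with $\eps\to+0$, gives $Z\in\cD^0$ such
that $\|Z\|=1$ and $-\Delta Z=\lambda Z-PZ$. For a trapped mode $u$ and $v=Z$,
formula \eqref{Green0} reads $(u,PZ)=0$. Hence $PZ=0$. So $Z_\lambda=Z$ solves
\eqref{P0} and is orthogonal to the trapped modes, and it is therefore not one of
them. For any other solution $u$, \eqref{Green0} gives $\det(b_u,b_Z)=0$, so that
$u-tZ$ is a trapped mode for some $t\in\bbR$.
\end{proof}

Since $w^-=\overline{w^+}$, each non-zero real solution of \eqref{Euler} is a
complex multiple of $w^-+e^{i\theta}w^+$ for exactly one $\theta$ modulo $2\pi$.
We call $\theta$ its \emph{phase}, and we define $\Theta(\lambda)$ as the phase of
the profile of $Z_\lambda$.

\begin{remark}\label{Rsame}
This is the function $\Theta$ of \cite[Sect.\,3.1]{NPT}. There it is read off
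from a complex solution which near $\cO$ has the form $w+W+\widetilde Z$, where $w$
is a non-zero multiple of $w^-+e^{i\Theta}w^+$, the corrector satisfies
$z^{-1}W\in L^2(\Pi^d)$, and $z^{-2}\widetilde Z\in L^2(\Pi^d)$. By Remark
\ref{Rprof}, the real and imaginary parts of $w$ are profiles of solutions. So
$w$ is a multiple of the profile of $Z_\lambda$. In the same way, the trapped
modes of \cite{NPT} satisfy $z^{-2}u\in L^2(\Pi^d)$ and are therefore trapped
modes in our sense.
\end{remark}

\section{Eigenvalues in the domain with a blunted cusp.}\label{s4}
\subsection{The phase condition.}

The outward normal derivative on $\omega^\eps$ is $-\partial_z$. Hence a solution
$w$ of \eqref{Euler} satisfies the Robin condition there if
\begin{equation}\label{Rob}
w'(\eps)+aw(\eps)=0,\qquad\text{that is,}\qquad(a\eps,1)\cdot Y_w(\eps)=0 .
\end{equation}
These solutions form a one-dimensional space. Their phase $T(\eps)$ is given by
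\begin{equation}\label{T}
e^{iT(\eps)}=-\frac{(w^-)'(\eps)+aw^-(\eps)}{(w^+)'(\eps)+aw^+(\eps)} .
\end{equation}
Thus the profile of $Z_\lambda$ satisfies \eqref{Rob} if and only if
\begin{equation}\label{phase}
\Theta(\lambda)=T(\eps)\pmod{2\pi}.
\end{equation}
For $a>a_\dagger$, formula \eqref{T} becomes
\begin{equation}\label{T0}
T(\eps)=T_0(\eps)-2\mu_0\ln\eps,\qquad
T_0(\eps)=2\arctan\frac{a\eps-\kappa}{\mu_0}.
\end{equation}
Then $T'(\eps)=-2\mu_0/\eps+O(1)$. So for each $\lambda$ the small roots of
\eqref{phase} form a sequence $\eps_k\to+0$ with
$\ln(\eps_k/\eps_{k+1})\to\pi/\mu_0$.

\begin{remark}\label{sign}
In \cite[Sect.\,4.1]{NPT} the phase is also introduced through the requirement
\eqref{Rob}, but the explicit quotients printed there lack the minus sign of
\eqref{T}. We read the theorems of \cite{NPT} with the phase that \eqref{Rob}
determines. Section \ref{s51} shows that the sign is needed.
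\end{remark}

\subsection{The error estimate.}

All three theorems follow from the next inequality.

\begin{proposition}\label{key}
For every $\Lambda>0$ there are $\eps_\bullet,c,c_\bullet>0$ with the following
property. Let $|\lambda|\le\Lambda$ and $0<\eps\le\eps_\bullet$, and let $Z$ be a
solution of \eqref{P0} with $\|Z;L^2(\Omega)\|=1$ whose profile satisfies
\eqref{Rob}. Then
\begin{equation}\label{keyest}
\dist(\lambda,\sigma^\eps)\le
c\,\eps\ell(\eps)\big(\|Z;L^2(\Pi^{8\eps})\|+\eps\ell(\eps)|b_Z|\big)
\le c_\bullet\,\eps^2\ell(\eps)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eps\le d/32$. By \eqref{as3} and \eqref{as2}, we have $|b_Z|\le c$ and
$\|Z\|_{8\eps}\le c\eps\ell(\eps)$, which gives the second inequality.

Suppose that $\delta=\dist(\lambda,\sigma^\eps)>0$. Then the problem
\[
-\Delta v-\lambda v=Z\ \text{ in }\Omega^\eps,\qquad
\partial_\nu v=av\ \text{ on }\partial\Omega^\eps
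\]
has a weak solution with $\|v\|\le\delta^{-1}$. It belongs to $\cD^\eps$, with
$g=0$. Theorem \ref{Tas} and the relation $Y_v(\eps)=\eps^Mb_v$ give
\[
N_d(v)\le c(1+\delta^{-1}),\qquad
N_{8\eps}(v)\le c\eps\ell(\eps)(1+\delta^{-1}).
\]
By \eqref{end}, the profile of $v$ satisfies \eqref{Rob}, as does that of $Z$.
Therefore $\det(b_Z,b_v)=0$. Since $v\Delta Z-Z\Delta v=Z^2$, Lemma \ref{LG} with
$s=\eps$ yields
\[
1-\|Z\|_{2\eps}^2\le\int_{\Omega^\eps}(1-\chi_\eps)Z^2\,dx\le r(1+\delta^{-1}),
\]
where $r=c\,\eps\ell(\eps)\big(\|Z\|_{8\eps}+\eps\ell(\eps)|b_Z|\big)$. For small
$\eps$ the left-hand side is at least $1/2$, and $r\le1/4$. Hence $\delta\le4r$.
\end{proof}

Taking $Z=Z_\lambda$, we arrive at the main result. It contains
\cite[Thm.\,4.3]{NPT}, where $\lambda$ is fixed and the bound is $c_\bullet\eps_k$.

\begin{theorem}\label{main}
Let $a>a_\dagger$ and $\Lambda>0$. There are $\eps_\bullet,c_\bullet>0$ such that
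for every $\lambda\in[-\Lambda,\Lambda]$ and every root $\eps_k\le\eps_\bullet$ of
\[
\Theta(\lambda)=T_0(\eps_k)-2\mu_0\ln\eps_k\pmod{2\pi},
\]
the problem \eqref{Pe} in $\Omega^{\eps_k}$ has an eigenvalue $\lambda^{\eps_k}$
with
\[
|\lambda^{\eps_k}-\lambda|\le c_\bullet\,\eps_k^2 .
\]
\end{theorem}

\subsection{The threshold case and trapped modes.}

The same choice $Z=Z_\lambda$ gives the following form of
\cite[Thm.\,4.4]{NPT}, where the bound is $c_\bullet\eps(1+|\ln\eps|)$.

\begin{theorem}
Let $a=a_\dagger$ and $\Lambda>0$. There are $\eps_\bullet,c_\bullet>0$ such that
\[
\dist(\lambda,\sigma^\eps)\le c_\bullet\,\eps^2(1+|\ln\eps|)^2
\]
whenever $|\lambda|\le\Lambda$, $0<\eps\le\eps_\bullet$ and \eqref{phase} holds.
\end{theorem}

The profile of a trapped mode is zero and satisfies \eqref{Rob} for all $\eps$.
This leads to \cite[Thm.\,4.5]{NPT}.

\begin{theorem}
Let $a\ge a_\dagger$, and suppose that \eqref{P0} has a non-zero trapped mode at
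$\lambda$. Then $\dist(\lambda,\sigma^\eps)=O(\eps^K)$ as $\eps\to+0$, for every
$K>0$.
\end{theorem}

\begin{proof}
Let $Z$ be a trapped mode of norm one. Since $b_Z=0$, \eqref{as2} reads
$\|Z\|_s\le cs^2\|Z\|_{4s}$. Iterating $m$ times, we get $\|Z\|_s\le c_ms^{2m}$
for $s\le4^{-m}d$. Now use the first inequality of \eqref{keyest}.
\end{proof}

\section{Concluding remarks.}\label{s5}

In this section $a>a_\dagger$.

\subsection{Necessity of the phase condition.}\label{s51}

By \eqref{Green0}, a trapped mode is orthogonal to all solutions with a different
spectral parameter. So only countably many $\lambda$ carry a non-zero trapped
mode. Let $\lambda$ be any other real number, and suppose that $\eps_j\to+0$ and
$\dist(\lambda,\sigma^{\eps_j})\to0$. Then
\[
e^{iT(\eps_j)}\to e^{i\Theta(\lambda)} .
\]
Indeed, let $u_j$ be normalized eigenfunctions in $\Omega^{\eps_j}$ whose
eigenvalues tend to $\lambda$. By Lemma \ref{Lcomp} and Theorem \ref{exist}, every
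subsequence has a further subsequence along which $u_j\to\pm Z_\lambda$ and
$b_{u_j}\to\pm b_{Z_\lambda}\ne0$. Hence the phase of the profile of $u_j$ tends to
$\Theta(\lambda)$. By \eqref{end}, this phase is $T(\eps_j)$.

\subsection{Plummeting.}

The monotonicity of $\Theta$, \cite[Thm.\,3.3]{NPT}, follows from the same
lemmas. For $\tau\ne\lambda$, the solution $Z_\tau$ is orthogonal to the trapped
modes at $\lambda$. By Lemma \ref{Lcomp} and the uniqueness in Theorem
\ref{exist}, the signs can therefore be chosen so that $Z_\tau\to Z_\lambda$ and
$b_{Z_\tau}\to b_{Z_\lambda}$ as $\tau\to\lambda$. Write the profile of $Z_\tau$ as
$\rho(\tau)z^{-\kappa}\cos(\mu_0\ln z+\Theta(\tau)/2)$, with $\rho$ and $\Theta$
continuous at $\lambda$. Then \eqref{Green0} becomes
\[
(\tau-\lambda)(Z_\lambda,Z_\tau)=\mu_0|\omega|\,\rho(\lambda)\rho(\tau)
\sin\frac{\Theta(\lambda)-\Theta(\tau)}2 ,
\]
and hence $\Theta'(\lambda)=-2\big(\mu_0|\omega|\rho(\lambda)^2\big)^{-1}<0$. By
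\eqref{T0}, $T(\eps)$ increases as $\eps$ decreases to zero. So the roots
$\lambda$ of \eqref{phase} move down the real axis. By Theorem \ref{main}, as long
as a root stays in a fixed bounded interval, there is an eigenvalue of
\eqref{Pe} within $O(\eps^2)$ of it.

\end{document}
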